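# Corresponding States and Order for Chern-Simons Bosons at Every Rational Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D Villain x-y model coupled to a lattice Chern-Simons field with an arbitrary rational coefficient $\alpha$. Write $\alpha/2=r/N$ in lowest terms, and let $s$ be the inverse of $r$ modulo $N$. We prove that, apart from a term $\ln N$, the free energy is a function of $s/N$ and $N^2T$ that is continuous in $s/N$, with an explicit bound valid at every lattice temperature $T$. For small $s/N$ the model reproduces the x-y equation of state with a controlled error, which also limits the latent heat. This covers $\alpha=1/q$ with large odd $q$, previously assigned to a "fermionic" class. We also prove that every rational $\alpha$ has a flux-expelling phase for $T<3/(4N^2)$, absent at high temperature. No operator is assumed to be irrelevant.

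## Introduction

Transitions between different quantum Hall plateaus look much alike, although the quasiparticles involved have different statistics. Kivelson, Lee and Zhang [1] explained this by a law of corresponding states for bosons coupled to a Chern-Simons field. The law is hard to test even without disorder, since the theory is strongly coupled and its weights are complex.

Pryadko and Zhang [2] approached it through the Villain x-y model with an integer-valued self-linking number. By alternating duality and flux attachment they reduced any coupling $\alpha=p/q$ to zero or one. They concluded that the transition is of the x-y type for even $pq$, and of a "fermionic" type for odd $pq$. In the first case they placed it near $T_V/q^2$, where $T_V\approx3.03$ is the Villain critical temperature. The conclusion is conditional: the transformations generate uncontrolled terms that may drive the transition first order. They therefore expected universality only for small denominators.

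Fradkin and Kivelson [3] developed a related modular symmetry of loop models. Modular transformations now organize the web of continuum dualities [4], whose basic boson-fermion relation was derived on the lattice by Chen, Son, Wang and Raghu [5]. Goldman and Fradkin [6] showed that periodicity in the statistics depends on how self-linking is regularized. Geraedts and Motrunich [7] simulated two species of loops with mutual statistics, where the sign problem can be removed, and found condensates of multiply charged loops. The zero modes and framing of the lattice Chern-Simons term are now well understood [8], and an exact lattice modular structure is known for Maxwell theory in four dimensions [9]. To our knowledge, none of this work bounds the corrections of Ref. [2] or proves that its model orders at fractional $\alpha$.

In this paper we do both. Put

$$\frac\alpha2=\frac rN,\qquad rs\equiv1\pmod N,\qquad \sigma=\frac sN,\qquad t=N^2T ,$$

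so that $N=q$ for even $p$ and $N=2q$ for odd $p$. Values and differences of $\sigma$ are taken modulo one. Let $f(\alpha,T,h)$ be the logarithm of the partition function per site, in a field $h\ge0$ that creates charge $N$. For every rational $\alpha$ and all $T$ and $h$ we prove

$$0\le f(0,t,h)-\big[f(\alpha,T,h)-\ln N\big]\le 2\,(t|\sigma|)^{2/3}. \tag{1}$$

At $h=0$, any two fractions with $N^2T=N'^2T'=t$ obey

$$\Big|\big[f(\alpha,T)-\ln N\big]-\big[f(\alpha',T')-\ln N'\big]\Big|\le\omega\big(t|\sigma-\sigma'|\big),\qquad \omega(x)=\frac x7\Big[1+\ln\Big(1+\frac{14}x\Big)\Big]. \tag{2}$$

Finally, let $f_B$ be the same quantity at $h=0$ with an external flux $B$ per plaquette. Then

$$f-f_B\ \ge\ \Big(\frac3{2t}-2\Big)\frac{N|B|}{2\pi}\qquad\text{for } t<\tfrac34,\quad N|B|\le\tfrac14, \tag{3}$$

whereas $0\le f-f_B\le CB^2$ above a temperature independent of $\alpha$. There is thus a phase transition for every denominator.

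The main tool is reflection positivity in the diagonal planes of the lattice. We use it in the spirit of chessboard estimates [10] and of their application to optimal magnetic flux [11]. The duality step is the classical transformation of a theta series near a rational point [12].

Section I defines the model, and Sec. II shows that sources cannot increase $f$. In Sec. III a single Gauss sum replaces the hierarchy of dualities. We derive (1) and (2) in Sec. IV, and (3) in Sec. V. Two technical steps are left to the Appendices.

## I. The model and its local form

The sites of the x-y model are the unit cubes of $\mathbb Z^3$, labelled by their lowest corners $x$. An integer current $M_\mu(x)$ flows on the link from $x$ to $x+\hat\mu$. A conserved current is a curl, $M=Da$, where

$$(Da)_\mu(x)=\varepsilon_{\mu\nu\rho}\nabla_\nu a_\rho(x+\hat\mu). \tag{4}$$

Here $\nabla$ is the forward difference, and the integer field $a$ lives on the edges of the cubes. The self-linking number of Ref. [2] is $a\cdot Da$. Integrating out the Chern-Simons field with the local kernel of that paper leaves the weight $\exp(-T|M|^2/2-i\pi\alpha\,a\cdot Da)$.

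Let $\mathbf 1=(1,1,1)$ and $(Sa)(x)=a(x-\mathbf 1)$. Summation by parts gives $D^{\mathsf T}=SD$, so

$$(a+b)\cdot D(a+b)-a\cdot Da=b\cdot(1+S)Da+b\cdot Db, \tag{5}$$

and the form $b\cdot(1+S)Da$ is symmetric. Write $E(u)=e^{2\pi iu}$, and let all congruences be modulo $N$. By (5), the statistical phase $E(-r\,a\cdot Da/N)$ depends only on $M$ modulo $N$.

Charge $N$ can therefore be created locally. We allow any $M$ with $\operatorname{div}M\equiv0$ and give it the weight

$$E(-r\,a\cdot Da/N)\;e^{-T|M|^2/2}\prod_x I_{\operatorname{div}M(x)/N}(h),\qquad Da\equiv M, \tag{6}$$

where $I_k$ is the modified Bessel function. In terms of the x-y phases this is the coupling $h\cos N\theta$.

With complex weights the boundary conditions must be specified. Let $\Lambda$ be a cube of $n^3$ sites, $n$ even, and call a link *inner* if both its ends are in $\Lambda$. Fix the currents $M_\partial$ on the links leaving $\Lambda$. Let $Z_\Lambda(M_\partial)$ be the sum of (6) over the inner currents, with the factors of inner links and of sites in $\Lambda$ only. Two terms of this sum differ modulo $N$ by $Db$, with $b$ supported on edges interior to the cube. Their relative phase is fixed by (5), so $|Z_\Lambda|$ is well defined.

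Gluing two oppositely oriented copies of $\Lambda$ gives the model on a closed lattice, a three-sphere. We define

$$\mathcal Z_n=\sum_{M_\partial}e^{-T|M_\partial|^2/2}\,|Z_\Lambda(M_\partial)|^2,\qquad f=\lim_{n\to\infty}\frac{\ln\mathcal Z_n}{2n^3}. \tag{7}$$

We shall see that the limit exists. At $\alpha=0$ it is the usual one for the Villain model.

For calculations we embed $\Lambda$ in a torus of odd side $L=n+1$ and volume $V=L^3$, and introduce real sources:

$$Z_L[J,A]=\sum_M E(-r\,a\cdot Da/N)\,e^{-T|M-J|^2/2+iA\cdot M}\prod_{x\in\Lambda}I_{\operatorname{div}M(x)/N}(h).$$

The sum is over integer $M$ congruent to some $Da$. Every $J$ is *allowed*. Every $A$ is allowed at $h=0$, while for $h>0$ we require $A=0$ on inner links.

Let $Z^*$ be the supremum of $|Z_L|$ over allowed sources. Then

$$|Z_\Lambda(M_\partial)|\le Z^*. \tag{8}$$

Indeed, take a potential $a$ for one term of $Z_\Lambda$ and extend it by zero. Choose $M^0\equiv Da$ with boundary values $M_\partial$. Set $J=M^0$ on the non-inner links, and average $e^{-iA\cdot M^0}Z_L$ over $A$ on those links. This fixes $M=M^0$ there and gives $Z_\Lambda(M_\partial)$ up to a phase.

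The torus sum has a local form. Let $a$ and a link field $m$ be uniform in $\mathbb Z_N$. Let $\theta_x$ be uniform on the circle for $x\in\Lambda$, and uniform on the multiples of $2\pi/N$ otherwise. With $\xi=\nabla\theta+2\pi m/N$,

$$Z_L=N^{2V-2}\Big\langle E\big(-(m+ra)\cdot Da/N\big)\prod_l v_{J_l}(\xi_l+A_l)\prod_{x\in\Lambda}e^{h\cos N\theta_x}\Big\rangle, \tag{9}$$

$$v_J(\xi)=\sum_{M\in\mathbb Z}e^{-T(M-J)^2/2+iM\xi}=\sqrt{\frac{2\pi}T}\sum_{k\in\mathbb Z}e^{-(\xi+2\pi k)^2/2T+iJ(\xi+2\pi k)}. \tag{10}$$

The average over $m$ enforces $M\equiv Da$, and that over $\theta$ gives the Bessel functions. The prefactor appears because each $M$ has $N^{V+2}$ potentials among the $N^{3V}$ fields $a$. We write $v=v_0$ and note that $|v_J(\xi)|\le v(\xi)\le v(0)$.

## II. Reflections of the Chern-Simons term

A path with steps $\mu\nu\rho\mu\nu\rho\ldots$, where $\mu\nu\rho$ is a permutation of $123$, is a helix with axis $\mathbf 1$. Give it the sign $\varepsilon=\varepsilon_{\mu\nu\rho}$. Number its sites, and the links starting from them, by the height $j=x_1+x_2+x_3$. Each link lies on two helices of opposite signs, and each site lies on six. If $a_\mu(x)$ is also indexed by the link $(x,\mu)$, Eq. (4) becomes

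$$b\cdot Da=\sum_{\text{helices}}\varepsilon\sum_j b_j\,(a_{j+1}+a_{j+2}). \tag{11}$$

Projected along $\mathbf 1$, the sites, links and helices become the vertices, edges and triangles of a triangular lattice. The planes $x_\mu-x_\nu\in\mathbb Z$ project to its lines. Reflection in such a plane fixes the variables lying in it, preserves heights and reverses $\varepsilon$. Mirror helices thus carry complex conjugate weights. This is the reflection positivity we need.

The usual chessboard estimate on a torus does not accommodate all three families of mirrors (see [13]). We use instead the following statement, proved in Appendix A.

Let the vertices and edges of a triangular lattice carry independent variables, with a distribution invariant under the reflections. Let $\mathcal F$ be a family of functions of the variables of one triangle, all bounded by one in modulus. A *labelling* assigns a member of $\mathcal F$ to each triangle. It is carried there by reflections and conjugated on negative triangles. For a region $R$, average the product of these functions over the interior variables. Let $z(R)$ be the supremum of the modulus of this average over the boundary variables. Then

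$$\inf_\Delta\frac1{|\Delta|}\sup_{\text{all labellings}}\ln z(\Delta)\;=\;\inf_\Delta\frac1{|\Delta|}\sup_{\text{constant labellings}}\ln z(\Delta), \tag{12}$$

where $\Delta$ runs over triangles bounded by lattice lines and $|\Delta|$ counts their elementary triangles.

We now deduce a bound on (9). Fix any $f'$ above the lower limit in (7). *Replace each link factor in (9) by any function of that link's $m$ and two $\theta$'s whose modulus is at most $v(\xi_l+A_l)$, with $A$ allowed. For large $L$, uniformly in this choice,*

$$|Z_L|\le e^{Vf'}. \tag{13}$$

A number of modulus at most one is the mean of two phases. By linearity we may therefore take the link factors to be $v(\xi_l+A_l)U_l$ with $|U_l|=1$. Divide them by $v(0)$, and divide the site factors by $e^h$. By (11), the weight inside $\Lambda$ is then a product over helices and heights of

$$F_j=\sqrt{\frac{v(\xi_j+A_j)}{v(0)}}\;U_j\;e^{h(\cos N\theta_j-1)/6}\,E\Big(-\frac{(m_j+ra_j)(a_{j+1}+a_{j+2})}N\Big).$$

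On negative helices we put $U_j=1$ and take the conjugate. All factors are local and bounded by one. Hence, if the variables outside some well separated blocks are frozen, the average factorizes over the blocks and the other factors can be dropped. Put $p'=f'-2\ln N-3\ln v(0)-h$.

First take a cube of even side $\ell$ with $U=1$ and $A=0$. Average over $\theta$ on its sites, $m$ on the links touching it, and $a$ on its interior edges. The calculation leading to (9) bounds the result by

$$\big[N^2v(0)^3e^h\big]^{-\ell^3}e^{O(\ell^2)}\sum_{M_\partial}e^{-T|M_\partial|^2/2}\,|Z_{\rm cube}(M_\partial)|.$$

By the Cauchy-Schwarz inequality the sum is at most $e^{O(\ell^2)}\mathcal Z_\ell^{1/2}$. So for some $\delta>0$ and arbitrarily large $\ell$, the average is at most $e^{(p'-3\delta)\ell^3}$.

Next take a slab of $H$ consecutive heights, $H$ divisible by three. It has $H/6$ sites per triangle. A member of $\mathcal F$ is the product of those $F_j$ on one helix that involve the slab. It may have any allowed $A_j$, any $U_j$, and any frozen values outside the slab.

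In a constant labelling, the phases $U$ cancel between the two helices sharing a link. Also, $A$ depends only on the height, so it is a gradient. It can be absorbed in $\theta$ if $h=0$, and it vanishes if $h>0$. We can thus pack the part of the slab over $\Delta$ with the cubes just considered. For large $\ell$, and then large $H$ and $\Delta$, the right side of (12) is below $(p'-2\delta)H/6$.

By (12), some triangle $\Delta'$ obeys the same bound for all labellings. Pack $\Lambda$ with reflected copies of $\Delta'$, in slabs separated by three heights. For $H$ large enough and $L\to\infty$, the normalized average in (9) is at most $e^{(p'-\delta)V}$. This proves (13).

Equations (7) and (8) give $\mathcal Z_n^{1/2}\le e^{O(n^2)}Z^*$. Together with (13), this shows that the limit (7) exists and that

$$f=\lim_{L\to\infty}V^{-1}\ln Z^*. \tag{14}$$

A supremum over sources obeys the triangle inequality. This is what will give lower bounds on $f$ despite the oscillating weights.

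## III. Duality in one step

Insert the second form of (10) into (9), and write $N\theta=\varphi+2\pi k$ with $0\le\varphi<2\pi$ and $k$ an integer. The shift $m\to m-\nabla k$ does not change $m\cdot Da$. The Villain sums extend $m$ to all integers. After rescaling the sources, we have up to a constant phase

$$Z_L=\Big(\frac{2\pi}t\Big)^{3V/2}\Big\langle\sum_{m\in\mathbb Z^{3V}}G(m)\,e^{h\sum_\Lambda\cos\varphi}\,e^{-|\zeta+A|^2/2t+iJ\cdot\zeta}\Big\rangle_\varphi ,\qquad\zeta=\nabla\varphi+2\pi m, \tag{15}$$

$$G(m)=N^{-V-2}\sum_{a\bmod N}E\big(-(m+ra)\cdot Da/N\big).$$

This is the Villain model at temperature $t$ with a Gauss sum inserted. For a bounded function $c(m)$, let $\|c\|$ be the supremum over allowed sources of the modulus of (15) with $c$ in place of $G$. Thus $Z^*=\|G\|$.

Replace $m$ by $m+(1+S^{-1})b$ in $G$, and shift $a\to a-sb$. Equation (5) and $rs\equiv1$ give

$$G\big(m+(1+S^{-1})b\big)=G(m)\,E\big(\sigma\,(m+b)\cdot Db\big). \tag{16}$$

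The links form $3L^2$ cycles of odd length under $S$, so $\det(1+S^{-1})=8^{L^2}$. The matrix $K=D(1+S^{-1})^{-1}$ is real and symmetric, and the function

$$\chi_\sigma(m)=E(\sigma\,m\cdot Km/2)$$

obeys the same relation (16).

Both $G$ and $\chi_\sigma$ depend only on the projection of $m$ onto the range of $D$. These projections form a lattice $\mathcal M$. The ratio $G/\chi_\sigma$ is therefore a function on the finite group $\mathcal M/(1+S^{-1})\mathcal M$, which has at most $8^{L^2}$ classes.

The size of $G$ follows from (5):

$$|G(m)|^2=N^{V-4}\sum_{b\bmod N:\ (1+S)Db\equiv0}E\big(-(m+rb)\cdot Db/N\big).$$

This sum has at most $8^{L^2}N^{V+2}$ terms. Averaging over $m$ leaves exactly the $N^{V+2}$ terms with $Db\equiv0$. Hence $\max|G|=N^Ve^{O(L^2)}$.

A character of the finite group has the form $E(u\cdot m)=e^{iu\cdot\zeta}$, with $u$ in the range of $D$. Multiplying by it only shifts $J$ and preserves the norm. Expanding $G/\chi_\sigma$ in characters, we get $\|G\|\le8^{L^2}\max|G|\;\|\chi_\sigma\|$.

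For the converse, let $\mathcal C$ be a class on which $|G|$ is largest. Its indicator is an average of characters times phases, so $\max|G|\,\|1_{\mathcal C}\chi_\sigma\|\le\|G\|$. Every cycle of $S$ contains a non-inner link. Any other class is therefore a translate of $\mathcal C$ by an integer field $m_0$ that vanishes on inner links. The translation changes $A$ by $2\pi m_0$. It also multiplies $\chi_\sigma$ by a constant phase and by $E(\sigma\,m\cdot Km_0)$, which shifts $J$. Both changes are allowed, so $\chi_\sigma$ has the same norm on every class. Summing over classes gives $\max|G|\,\|\chi_\sigma\|\le8^{L^2}\|G\|$.

With (14) we obtain, for any integer representative $s$,

$$f(\alpha,T,h)-\ln N=\lim_{L\to\infty}V^{-1}\ln\|\chi_\sigma\|. \tag{17}$$

The right side involves only $\sigma$, $t$ and $h$.

## IV. Error bounds for corresponding states

Since $K$ annihilates gradients, $\chi_\sigma=\exp(i\sigma\,\zeta\cdot K\zeta/4\pi)$. For each momentum $\mathbf k\ne0$, $K$ has two nonzero eigenvalues of modulus $P/2|Q|$, where

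$$P^2=\sum_\mu4\sin^2(k_\mu/2)\le12,\qquad Q=\cos(\mathbf k\cdot\mathbf 1/2).$$

The zero of $Q$ is the soft plane that worried the authors of Ref. [2]. We shall find that its effect is integrable.

Let $\sqrt t\,z_j$ be the coordinates of $\zeta$ in a real orthonormal eigenbasis, and put $x=t|\sigma-\sigma'|$. Then

$$\frac{\chi_\sigma}{\chi_{\sigma'}}=\prod_je^{i\kappa_jz_j^2/2},\qquad|\kappa_j|=\frac{xP}{4\pi|Q|}\le\frac{2x}{7w}. \tag{18}$$

Here $w\in(0,1]$ is defined by $|Q|=\sin(\pi w/2)\ge w$. It runs over odd multiples of $1/L$ and becomes uniformly distributed as $L\to\infty$.

Each factor in (18) can be traded for sources. We use the representation of a squeezed state as a line of coherent states, known in quantum optics [14]. For $\kappa>0$, define $\lambda>1$ by $\lambda-1/\lambda=\kappa$, and put $\rho=(1+i\lambda)^2/i\kappa$. Gaussian integration gives

$$e^{-z^2/2+i\kappa z^2/2}=\sqrt{\frac\rho{2\pi}}\int du\;e^{-(\rho-1)u^2/2}\;e^{-(z-u)^2/2+i\lambda uz}. \tag{19}$$

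We have $|\rho|=(1+\lambda^2)/\kappa$ and $\operatorname{Re}\rho-1=(\lambda+1/\lambda)/\kappa$. The modulus of the coefficient therefore integrates to

$$\sqrt\lambda=\exp\big[\tfrac12\operatorname{arsinh}(\kappa/2)\big].$$

Negative $\kappa$ follows by conjugation. Moving the center of the Gaussian adds only a phase linear in $z$.

At $h=0$ all the resulting sources are allowed. Applying (19) to every mode gives $\|\chi_\sigma\|\le\|\chi_{\sigma'}\|\prod_j\sqrt{\lambda_j}$, and likewise with $\sigma$ and $\sigma'$ exchanged. There are two modes per site, so by (17) the left side of (2) is at most

$$\int_0^1\operatorname{arsinh}\frac x{7w}\,dw=\operatorname{arsinh}\frac x7+\frac x7\operatorname{arsinh}\frac7x\le\omega(x).$$

This proves (2).

For $h>0$ we cannot shift $A$, but we can use positivity of the Villain model. Take $\sigma'=0$, and let $Z_V$ be (15) with $G=1$ and no sources. Taking absolute values in (15) removes $\chi_\sigma$ and $J$. Taking them again in the current representation removes $A$. Thus $\|\chi_\sigma\|\le Z_V=\|1\|$, which is the first inequality in (1).

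The current weights of the Villain model are nonnegative and even, so

$$\langle e^{iJ\cdot\zeta}\rangle_V=e^{-t|J|^2/2}\langle\cosh(tJ\cdot M)\rangle_V\ge e^{-t|J|^2/2}.$$

Averaging over Gaussian $J$ gives, for any $g_j>0$,

$$\Big\langle\prod_je^{-g_jz_j^2/2}\Big\rangle_V\ge\prod_j(1+g_j)^{-1/2}.$$

The product on the left equals $\chi_\sigma\prod_je^{-(g_j+i\kappa_j)z_j^2/2}$. Each of the last factors is a superposition of plane waves with total absolute weight $(1+\kappa_j^2/g_j^2)^{1/4}$. Plane waves only shift $J$, so

$$\|\chi_\sigma\|\ge Z_V\prod_j(1+g_j)^{-1/2}\,(1+\kappa_j^2/g_j^2)^{-1/4}. \tag{20}$$

With $g_j=|\kappa_j|^{2/3}$, each mode lowers the logarithm by at most $\frac34|\kappa_j|^{2/3}$. The loss per site is at most

$$\frac32\int_0^1\Big(\frac{2x}{7w}\Big)^{2/3}dw=\frac92\Big(\frac{2x}7\Big)^{2/3}\le2x^{2/3}.$$

This completes the proof of (1).

These bounds also control first derivatives, because the usual convexity survives the complex weights. For fixed sources in (9), $T^{3V/2}Z_L$ is analytic in $1/T$ and bounded on closed vertical strips of the right half-plane. By (10), its link factors are dominated by those at $\operatorname{Re}(1/T)$. The three-lines theorem, with (13) and (14), shows that $f+\frac32\ln T$ is convex in $1/T$. An imaginary part of $h$ gives site phases that can be absorbed in the links, so $f$ is convex in $h$ too. Hence, as $\sigma\to0$ at fixed $t$ and $h$, the energy and the magnetization tend to those of the x-y model wherever these are continuous.

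In particular, put $\beta=1/t$ and $p_\alpha(\beta)=f(\alpha,T)-\ln N+\frac32\ln t$. Bound its one-sided derivatives by chords, and use (1) and (2). For any $0<\delta<\beta$, the latent heat obeys

$$p_\alpha'(\beta+)-p_\alpha'(\beta-)\le\frac{p_0(\beta+\delta)+p_0(\beta-\delta)-2p_0(\beta)+2\omega(t|\sigma|)}\delta. \tag{21}$$

As $\sigma\to0$ it cannot exceed that of the pure Villain model. If the Villain specific heat is bounded, as is generally accepted, optimizing $\delta$ makes (21) of order $(|\sigma|\ln|\sigma|^{-1})^{1/2}$.

The table lists some sequences of fractions. In each, the error in (2) is $O(q^{-1}\ln q)$ at fixed $t$.

| $\alpha$ | $N$ | $\sigma$ | Thermodynamics as $q\to\infty$ | Class in Ref. [2] |
|---|---|---|---|---|
| $2/q$, $q$ odd | $q$ | $1/q$ | x-y model at $q^2T$ | x-y |
| $1/q$, $q$ even | $2q$ | $1/2q$ | x-y model at $4q^2T$ | x-y |
| $1/q$, $q$ odd | $2q$ | $1/2q$ | x-y model at $4q^2T$ | fermionic |
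| $1-1/q$, $q$ even | $2q$ | $1/2-1/2q$ | $\alpha=1$ model at $q^2T$ | x-y |

The first line confirms the scale $T_V/q^2$, with an accuracy that improves as the denominator grows. In the second line the x-y singularity emerges at $T_V/4q^2$, four times lower than estimated in Ref. [2]. The last two lines show that the parity of $pq$ does not select the limiting thermodynamics.

Fractions with small $\sigma$ occur in every interval of $\alpha$. Take integers with $ad-bc=1$ and $c>0$, and put $r=ak+b$, $N=ck+d$. Then $s=-c$, so $\sigma\to0$ while $\alpha\to2a/c$ as $k\to\infty$.

## V. The ordered phase

Set $h=0$, and insert $e^{iA\cdot M}$ in $Z_\Lambda$, with $A=(0,Bx_1,0)$ on inner links. Define $f_B$ by the upper limit in (7). The argument for (8), with (14), gives $f_B\le f$ at every temperature. A loss proportional to $|B|$ means that flux penetrates at a finite cost per unit length, so that the lower critical field is nonzero. Such behavior is expected from the duality picture of anyon superconductivity [15].

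By the argument for (8), it suffices to bound (15) when the rescaled $A$ has flux $B'=NB$ through the horizontal plaquettes of $\Lambda$ and none through the vertical ones. Each plaquette of $\Lambda$ encircles an interior edge $e$. The circulation of $\zeta$ around it is $2\pi\Omega_e$, where the integer vorticity $\Omega$ is conserved at interior vertices.

Consider an event that prescribes some integer combinations of the $\Omega_e$. Its indicator is an average of plane waves in $\zeta$ times phases. Suppose that $u\cdot(\zeta+A)$ has a constant value $y$ on this event, for some link field $u$. On the event,

$$|\zeta+A|^2=\big|\zeta+A-yu/|u|^2\big|^2+y^2/|u|^2 .$$

The first term only changes $A$. The contribution of the event to (15) is therefore bounded in modulus by

$$Z^*\exp\big(-y^2/2t|u|^2\big). \tag{22}$$

This takes the place of a probability estimate in a Peierls argument.

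Let $Y$ be the sum of $\Omega_e$ over vertical interior edges, and put $Y_0=|B'|\,n(n-1)^2/2\pi$. Then $2\pi Y=u\cdot\zeta$, where $u$ is the sum of the perimeters of the $n$ horizontal layers. We have $|u|^2=4n(n-1)$ and $|u\cdot A|=2\pi Y_0$. For fixed $B\ne0$ and $\epsilon>0$, Eq. (22) shows that the values $|Y|\le(1-\epsilon)Y_0$ together contribute at most $Z^*e^{-cn^4}$ at large $n$, with $c>0$. They are negligible.

Now prescribe $\Omega_e$ on a set $X$ of edges, and put $W=\sum_X\Omega_e^2$. Let $u$ be the sum of the corresponding plaquette loops with coefficients $\Omega_e$. Since $P^2\le12$, we have $|u|^2\le12W$. Also $y\ge(2\pi-|B'|)W\ge6W$ for $|B'|\le1/4$. The event therefore contributes at most

$$Z^*e^{-3W/2t}. \tag{23}$$

A complex measure admits no union bound, so we need a partition into such events. It is provided by the following exploration, with all choices made in a fixed order.

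First reveal $\Omega_e$ on the interior edges that touch the surface of the cube. Start a walk along an unused unit of incoming vorticity. At each interior vertex, continue along an unused outgoing unit on a revealed edge if there is one. Otherwise reveal the remaining edges at that vertex one at a time, until an outgoing one is found. Conservation guarantees that it exists. Stop on reaching the surface, and repeat until all incoming units are used.

What is left of $\Omega$ after subtracting the walks has no inflow, and hence no outflow. It is closed and contributes nothing to $Y$. Each outcome of the exploration thus determines $Y$, and its revealed edges have $W\ge|Y|$.

Give each revealed edge the weight $e^{-2\Omega_e^2}$, and put $w_0=\sum_{k\ge1}e^{-2k^2}<0.136$. A search at a vertex reveals at most five edges. Its outcomes have total weight at most

$$w_0\sum_{j=0}^4(1+w_0)^j=(1+w_0)^5-1<1 .$$

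Summing from the last search back to the first, we find that $e^{-2W}$ summed over all outcomes is at most $(1+2w_0)^{6n^2}$. For $t<3/4$, Eq. (23) then bounds the contribution of $|Y|>(1-\epsilon)Y_0$ by

$$Z^*e^{O(n^2)}\exp\Big[-\Big(\frac3{2t}-2\Big)(1-\epsilon)Y_0\Big].$$

Using (14) and letting $\epsilon\to0$, we obtain (3).

Appendix B shows that $f-f_B\le CB^2$ at high temperature. The quantity $\liminf_{B\to0}(f-f_B)/|B|$ thus vanishes identically at high $T$ and is positive for $T<3/(4N^2)$. It is an order parameter for every rational $\alpha$.

## Conclusions

We have replaced the conditional correspondence of Ref. [2] by inequalities that hold for all fractions and all temperatures, critical ones included. The variables that label corresponding states are $N^2T$ and the modular inverse $s/N$. The accumulated corrections are controlled by $s/N$, and they can vanish as the denominator grows. Independently of their size, every fraction has an ordered phase, and the proved range of order is within a factor of about four of $T_V/N^2$.

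These results do not determine critical exponents at a fixed fraction. Equations (1) and (2) leave open a window around the x-y critical point in which the singular part of $f$ is smaller than the error. The window closes as $\sigma\to0$. Inside it the transition could still be weakly first order, subject to (21). We have not excluded further transitions at higher temperature. The order established in Sec. V is flux expulsion, and long-range order of $e^{iN\theta}$ at fixed $\alpha$ remains to be proved. Finally, the results concern the self-linking number of Ref. [2]. The factor of four for odd numerators may differ in other regularizations.

## Appendix A: Proof of the reflection estimate

Call an interior edge of a region $R$ a *defect* if its two triangles have different labels, and let $d$ count the defects. For $\eta\ge0$ put

$$\Psi_\eta(R)=\sup_{\text{labellings}}\big[\ln z(R)-\eta d\big],\qquad\psi(\eta)=\inf_\Delta\Psi_\eta(\Delta)/|\Delta|.$$

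The left side of (12) is $\psi(0)$. The function $\Psi_\eta$ is nonpositive and invariant under reflections. It is subadditive over disjoint regions, as one sees by freezing their common boundary. The reflected images of any $\Delta$ tile the plane. Hence for every $\psi'>\psi(\eta)$ there is a constant $C$ such that

$$\Psi_\eta(R)\le\psi'|R|+C|\partial R|\qquad\text{for all }R. \tag{A1}$$

We claim that $\psi(\eta)\le\psi(3\eta/2)$. Fix $\psi'>\psi(3\eta/2)$. Take a triangle $\Delta$ of side $k$, with a labelling and boundary values. One of the three edge directions carries at least a third of the defects. Cut $\Delta$ into strips $R_1,\dots,R_k$ parallel to that direction. The numbers $d_i$ of defects inside the strips then satisfy $\sum_i d_i\le2d/3$.

Averaging over the variables inside $R_i$ defines an integral operator $\mathcal T_i$ between the $L^2$ spaces of its two bounding lines. The first and last strips give vectors of norm at most one. The average over $\Delta$ is therefore at most $\prod_{1<i<k}\|\mathcal T_i\|$ in modulus.

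Reflect $R_i$ repeatedly, with its labels and its frozen end values, to form a stack of $2p$ strips. The stack has $2pd_i$ defects, since none lie on the mirrors. Its interior average is the kernel of $(\mathcal T_i\mathcal T_i^\dagger)^p$. On a probability space, the norm of an operator is at most the supremum of the modulus of its kernel. Thus $\|\mathcal T_i\|^{2p}\le z(\text{stack})$. Apply (A1) with $3\eta/2$, and let $p\to\infty$:

$$\ln\|\mathcal T_i\|-\tfrac32\eta d_i\le\psi'|R_i|+C'.$$

Summing over $i$ gives $\Psi_\eta(\Delta)\le\psi'k^2+O(k)$. Since $|\Delta|=k^2$, the claim follows.

There are at most $3|R|/2$ defects in $R$. So for every $\eta>0$, every $j\ge0$ and every $\Delta$,

$$\psi(0)-\tfrac32\eta\le\psi(\eta)\le\psi\big((3/2)^j\eta\big)\le\Psi_{(3/2)^j\eta}(\Delta)/|\Delta| .$$

A nonconstant labelling has at least one defect, so only constant labellings survive as $j\to\infty$. Letting $\eta\to0$ shows that the left side of (12) is at most the right side. The opposite inequality is trivial.

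## Appendix B: Magnetic response at high temperature

Here $h=0$, and the constants do not depend on $\alpha$. A *polymer* $\gamma$ is a nonzero conserved current on inner links with connected support. Its size is $|\gamma|^2$. At most $C^k$ polymers of size $k$ pass through a given site.

Write $\gamma=Db$, with $b$ supported inside the bounding box of $\gamma$. By (5), $Z_\Lambda(0)$ is a polymer gas with activities $w(\gamma)$ of modulus $e^{-T|\gamma|^2/2}$ and pair factors $1+u(\gamma,\gamma')$. A pair factor is zero for touching polymers and a linking phase otherwise. It equals one unless each polymer meets the box of the other. So at most $Ck^3|\gamma|^2$ translates of a polymer of size $k$ interact with $\gamma$.

We use Theorem 1 of Ueltschi [16]. Suppose that $|1+u|\le1$, and that a function $a\ge0$ satisfies $\sum_\gamma|w|e^a<\infty$ and

$$\sum_{\gamma'}|w(\gamma')|\,|u(\gamma,\gamma')|\,e^{a(\gamma')}\le a(\gamma).$$

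Then $\ln Z$ is an absolutely convergent sum over clusters. The clusters containing $\gamma$ have total absolute weight at most $|w(\gamma)|e^{a(\gamma)}$.

For large $T$ the hypothesis holds with $a=|\gamma|^2$, even after the activities are multiplied by $e^{|\gamma|^2}$. A cluster of total size $k$ depends on $B$ through a phase $e^{iB\Phi}$, with projected area $|\Phi|\le k^2$. Since $k^4\le24e^k$, the spare factor gives $|\partial_B^2\ln Z_\Lambda(0)|\le Cn^3$. The symmetry $M\to-M$ makes $Z_\Lambda(0)$ even in $B$. Hence

$$\tfrac12\ln\mathcal Z_n(B)\ge\ln|Z_\Lambda(0)|_{B=0}-CB^2n^3. \tag{B1}$$

It remains to treat general $M_\partial$ at $B=0$. Fix the part $M'$ of the inner current that is connected to the surface layer of sites. The rest is a polymer gas whose activities are multiplied by a phase or by zero. They are changed only if the box of the polymer meets $M'$ or the surface layer. By the cluster bound, the partition function of this gas has modulus at most $|Z_\Lambda(0)|\,e^{C|M'|^2+Cn^2}$.

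Every component of $M'$ contains one of $O(n^2)$ sites, so $\sum_{M'}e^{-(T/2-C)|M'|^2}=e^{O(n^2)}$ for large $T$. Therefore $\mathcal Z_n^{1/2}\le e^{O(n^2)}|Z_\Lambda(0)|$ at $B=0$. Together with (B1), this gives $f-f_B\le CB^2$.
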